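\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\newcommand{\C}{\mathscr{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[A short existence proof for quasi-variational inequalities]
{A short existence proof for evolutionary quasi-variational inequalities with constraints on the derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

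\begin{abstract}
This paper gives a short proof of the theorem of Miranda, Rodrigues and Santos on the existence of
weak solutions to monotone, possibly non-coercive, evolution systems in which a combination of
derivatives of the unknown is bounded by a threshold depending on the unknown. One application of the
Knaster--Kuratowski--Mazurkiewicz lemma to the strictly admissible test functions produces the
solution, and Minty's argument shows that it satisfies the inequality. No approximate equation is
solved, and no penalisation, energy estimate or compactness in time is needed. The proof allows any
square integrable initial datum. As a complement, the theorem is extended to a weaker notion of
compactness of the threshold operator.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of evolutionary variational inequalities go back to Lions and Stampacchia \cite{LS} and
to Br\'ezis \cite{Br}. Quasi-variational problems with a bound on the gradient or on the curl arose in
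Prigozhin's models of sandpiles and superconductors \cite{P1,P2}, and existence results for parabolic
problems of this kind were obtained in \cite{RS00}, \cite{Ken} and \cite{HR}, among other works.

Miranda, Rodrigues and Santos \cite{MRS} treated the general system
\[
\partial_t\bs u+L^*\bs a(L\bs u)+\bs b(\bs u)=\bs f\qquad\text{under the constraint}\qquad|L\bs u|\le G[\bs u],
\]
where $L$ is a linear differential operator in $x$, the fields $\bs a$ and $\bs b$ are monotone and may
vanish, and $G$ is a positive, nonlocal and compact operator. Their main result
\cite[Theorem~2.1]{MRS} is the existence of a weak solution. Its proof adds an exponential penalty and
a coercive term, solves the resulting parabolic equations, proves the continuity of their solution map,
and applies the Aubin--Lions lemma and Schauder's theorem. The two parameters are then removed by
uniform estimates, a diagonal argument and pseudo-monotonicity.

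The later treatments known to us also pass through auxiliary evolution problems. The survey
\cite[Section~3.4]{RS19} follows the same method. Gokieli, Kenmochi and Niezg\'odka \cite{GKN1,GKN2}
use strong solutions of subdifferential equations to show that the constrained time derivative is
maximal monotone, and in \cite{GKN2} they solve quasi-variational problems with coercive operators and
$p\ge2$. For viscous thick flows, which contain a convective term not considered here, Rodrigues and
Santos \cite{RS26} combine penalisation, continuous dependence on the threshold and a fixed point
argument.

In this work we obtain the solution directly from the weak formulation. The constraint confines all
candidates to a weakly compact set. If a test function satisfies the constraint with a positive margin,
it remains admissible when $\bs u$ varies slightly in the weak topology. Each test function therefore
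imposes a closed condition on $\bs u$, provided the inequality is written in Minty's form and is
required only when there is such a margin. By the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma,
finitely many of these conditions are met by a convex combination of the test functions themselves, and
by compactness all of them can be met at once.

The ingredients are classical. The use of the KKM lemma in infinite dimensions is due to Fan \cite{Fan}.
Its combination with monotonicity is in Dugundji and Granas \cite{DG}, after Minty \cite{Mi} and
Debrunner and Flor \cite{DF}. Our closed sets have the form used by Luc \cite{Luc} for constraint maps
with open fibres, a device familiar from abstract economies \cite{YP}; see also \cite{KS} for an
approach to quasi-variational inequalities through equilibrium problems. The convexity gained by
integrating the time derivative underlies the principle of Br\'ezis and Ekeland \cite{BE}. The
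exponential average in time is taken from \cite{Li}, and its compatibility with the constraint was
observed in \cite[Lemma~5.2]{MRS}; we prove what we need of it. Our contribution is to apply these
devices to the parabolic inequality itself, by means of strictly admissible test functions and of an
extra unknown for the initial value. The uniqueness and regularity results of \cite{MRS} for a
prescribed threshold are not discussed.

Section~2 states the hypotheses and the results, and Section~3 illustrates them with two thresholds.
The whole proof of the existence theorem is in Sections~4 and~5. Section~6, which is not needed for that
proof, treats a weaker notion of compactness of $G$.

\section{Assumptions and main results}

Let $\Omega\subset\R^d$ be open and bounded, $Q_T=\Omega\times(0,T)$, $1<p<\infty$ and
$q=\max\{p,2\}$. We write $(\cdot\,,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
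$L^2(\Omega)^m$.

\begin{cond}\label{spaces}
$L$ is a linear differential operator in $x$, and $\X_p$ is a Banach space with the norm
$\|L\bs v\|_{L^p(\Omega)^\ell}$, continuously embedded in $L^p(\Omega)^m$. It is also continuously and
densely embedded in a closed subspace $\HH$ of $L^2(\Omega)^m$, so that $(\X_p,\HH,\X_p')$ is a Gelfand
triple, with duality $\langle\cdot\,,\cdot\rangle_p$.
\end{cond}

Being isometric to a closed subspace of $L^p(\Omega)^\ell$, the space $\X_p$ is separable and
reflexive. We set
\[
\V_p=L^p(0,T;\X_p),\qquad\Y_p=\{\bs v\in\V_p:\partial_t\bs v\in\V_p'\}
\]
and recall (see \cite[Chapter~7]{Ro}) that $\Y_p\subset\C([0,T];\HH)$ and
\begin{equation}\label{parts}
\int_0^T\langle\partial_t\bs v,\bs v\rangle_p=\tfrac12\|\bs v(T)\|^2-\tfrac12\|\bs v(0)\|^2,
\qquad\bs v\in\Y_p.
\end{equation}
To a function $g\in\C([0,T];L^\infty(\Omega))$ we associate the closed convex sets
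\[
\K_{g(t)}=\{\bs z\in\X_p:|L\bs z|\le g(t)\text{ a.e. in }\Omega\},\qquad
\K_g=\{\bs v\in\V_p:\bs v(t)\in\K_{g(t)}\text{ for a.e. }t\}.
\]
A constant subscript always refers to the second set. Note that $\K_g$ is bounded in
$L^\infty(0,T;\X_p)$.

\begin{cond}\label{fields}
The Carath\'eodory functions $\bs a:Q_T\times\R^\ell\to\R^\ell$ and $\bs b:Q_T\times\R^m\to\R^m$ are
monotone in their last variable and, for some constants $a^*$ and $b^*$,
\[
|\bs a(x,t,\bs\xi)|\le a^*|\bs\xi|^{p-1},\qquad|\bs b(x,t,\bs\eta)|\le b^*|\bs\eta|^{q-1}.
\]
\end{cond}

\begin{cond}\label{threshold}
For given constants $0<g_*\le g^*$, the operator $G:\K_{g^*}\to\C([0,T];L^\infty(\Omega))$ satisfies
\begin{gather}
\label{bounds}g_*\le G[\bs v]\le g^*\quad\text{for all }\bs v\in\K_{g^*},\\
\label{cc}\bs v_k\in\K_{g^*},\ \ \bs v_k\rightharpoonup\bs v\text{ in }\V_p\quad\Longrightarrow\quad
G[\bs v_k]\to G[\bs v]\text{ in }\C([0,T];L^\infty(\Omega)).
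\end{gather}
\end{cond}

As in \cite{MRS}, a weak solution of the quasi-variational inequality is a function $\bs u$ such that
\begin{equation}\label{iqv}
\left\{\begin{aligned}
&\bs u\in\K_{G[\bs u]},\\
&\int_0^T\langle\partial_t\bs v,\bs v-\bs u\rangle_p+\int_{Q_T}\bs a(L\bs u)\cdot L(\bs v-\bs u)
+\int_{Q_T}\bs b(\bs u)\cdot(\bs v-\bs u)\\
&\qquad\qquad\ge\int_{Q_T}\bs f\cdot(\bs v-\bs u)-\tfrac12\|\bs v(0)-\bs u_0\|^2,
\qquad\forall\,\bs v\in\Y_p\cap\K_{G[\bs u]}.
\end{aligned}\right.
\end{equation}

\begin{thm}\label{main}
Under Assumptions \ref{spaces} to \ref{threshold}, for every $\bs f\in L^2(Q_T)^m$ and
$\bs u_0\in L^2(\Omega)^m$, problem \eqref{iqv} has a solution
\[
\bs u\in L^\infty(0,T;\X_p)\subset\V_p\cap L^\infty\big(0,T;L^2(\Omega)^m\big).
\]
\end{thm}

\begin{rem}
This statement contains \cite[Theorem~2.1]{MRS}. There it is also assumed that
$\X_p\hookrightarrow\HH$ is compact, that $G$ is continuous from $\HHH=L^p(0,T;\HH)$ to $L^1(Q_T)$, and
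that $\bs u_0\in\K_{G[\bs u_0]}$. Property \eqref{cc} is the compactness of $G$ as spelled out after
\cite[Assumption~2.5]{MRS} and used in that paper. It is written there for subsequences, which is
equivalent.
\end{rem}

A nonlinear operator is also commonly called compact when it is continuous and takes bounded sets to
relatively compact sets. This does not imply \eqref{cc}, but existence under that reading of the
hypothesis follows from Theorem~\ref{main}.

\begin{thm}\label{compact}
Let Assumptions \ref{spaces} and \ref{fields} hold, with $\X_p\hookrightarrow\HH$ compact. Let
$G:\HHH\to L^1(Q_T)$ be continuous, satisfy \eqref{bounds} and map $\K_{g^*}$ into a compact subset of
$\C([0,T];L^\infty(\Omega))$. Then the conclusion of Theorem~\ref{main} holds.
\end{thm}

\section{Examples with particular $G$}

All the applications in \cite[Section~3]{MRS} are covered by Theorem~\ref{main}. We add two elementary
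thresholds, with $L=\nabla$, $p=2$ and $\X_2=H^1_0(\Omega)$, which explain the form of our statements.

\subsection{A threshold whose initial value depends on the unknown}
Let $u_0\in\X_2$ satisfy $\|\nabla u_0\|_{L^\infty}=2$, and let
$G[v]=\gamma\big(\int_{Q_T}v\,u_0\big)$, where $\gamma:\R\to[1,2]$ is continuous, $\gamma(0)=1$ and
$\gamma(T\|u_0\|^2)=2$. Then Assumption~\ref{threshold} holds and $u_0\in\K_{G[u_0]}$, but
$u_0\notin\K_{G[0](0)}$. So the hypothesis $\bs u_0\in\K_{G[\bs u_0]}$ does not make $\bs u_0$
admissible for every candidate $\bs u$, although it does so in the examples of \cite{MRS}, where
$G[\bs u](0)$ is independent of $\bs u$. For this reason our proof carries a second unknown
$\bs z\in\K_{G[\bs u](0)}$, an admissible substitute for $\bs u_0$.

\subsection{A threshold depending on a norm}
The operator $G[v]=1+\min\{1,\|v\|_{L^2(Q_T)}\}$ satisfies the hypotheses of Theorem~\ref{compact}. It
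does not satisfy \eqref{cc}, as is seen from $v_k=\varphi(x)\sin kt$ with $0\ne\varphi\in\X_2$ and
$|\nabla\varphi|\le1$.

\section{The inequality of Minty type}

We work in the separable reflexive space $\W=L^q(0,T;\X_p)$, which contains every $\K_g$ and is
continuously embedded in $\V_p$ and in $L^q(Q_T)^m$. By Assumption~\ref{fields} and the continuity of
Nemytskii operators,
\[
\langle\A\bs v,\bs w\rangle=\int_{Q_T}\bs a(L\bs v)\cdot L\bs w+\int_{Q_T}\big(\bs b(\bs v)-\bs f\big)\cdot\bs w
\]
defines a monotone, bounded and continuous operator $\A:\W\to\W'$. For $\bs v\in\Y_p$ and
$(\bs u,\bs z)\in\W\times\X_p$ we put
\begin{align*}
E(\bs v;\bs u,\bs z)&=\int_0^T\langle\partial_t\bs v,\bs v-\bs u\rangle_p
+\tfrac12\|\bs v(0)-\bs u_0\|^2-\tfrac12\|\bs z-\bs u_0\|^2\\
&=\tfrac12\|\bs v(T)\|^2-\tfrac12\|\bs z\|^2+(\bs z-\bs v(0),\bs u_0)
-\int_0^T\langle\partial_t\bs v,\bs u\rangle_p,
\end{align*}
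where we used \eqref{parts}. The first line shows that $E(\bs v;\bs v,\bs v(0))=0$. The second shows
that $E$ is convex in $\bs v$, and concave and continuous in $(\bs u,\bs z)$.

For a positive $g\in\C([0,T];L^\infty(\Omega))$, the set $\PP_g=\K_g\times\K_{g(0)}$ is bounded, closed
and convex in $\W\times\X_p$. Hence it is compact and metrisable in the weak topology. Moreover,
\begin{equation}\label{trace}
\bs v\in\Y_p\cap\K_g\quad\Longrightarrow\quad(\bs v,\bs v(0))\in\PP_g.
\end{equation}
Indeed, take $t_k\to0$ with $\bs v(t_k)\in\K_{g(t_k)}$. For each constant $\sigma>0$, these functions
eventually lie in $\K_{g(0)+\sigma}$, which is weakly compact in $\X_p$ and so closed in $\HH$. Their
limit $\bs v(0)$ lies there too, and we let $\sigma\to0$.

We say that $\bs v$ is \emph{strictly admissible} for $g$, and write $\bs v\prec g$, if
$\bs v\in\Y_p\cap\K_{g-\sigma}$ for some constant $\sigma>0$.

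We use the following classical equivalent of Brouwer's theorem.

\begin{lemma}[Knaster, Kuratowski and Mazurkiewicz \cite{KKM}]\label{kkm}
Let $F_1,\dots,F_N$ be closed subsets of the simplex
$\Delta=\{\lambda\in[0,1]^N:\sum_i\lambda_i=1\}$. If each $\lambda\in\Delta$ belongs to some $F_i$ with
$\lambda_i>0$, then $F_1\cap\dots\cap F_N\ne\emptyset$.
\end{lemma}

\begin{prop}\label{minty}
Under the hypotheses of Theorem~\ref{main}, there is a pair $(\bs u,\bs z)\in\PP_{G[\bs u]}$ such that
the inequality
\begin{equation}\label{M}
E(\bs v;\bs u,\bs z)+\langle\A\bs v,\bs v-\bs u\rangle\ge0
\end{equation}
holds for all $\bs v\prec G[\bs u]$.
\end{prop}

\begin{proof}
Give $\PP_{g^*}$ the weak topology. For $\bs v\in\Y_p\cap\K_{g^*}$, let $F(\bs v)$ be the set of pairs
$(\bs u,\bs z)\in\PP_{g^*}$ for which the following implication is true:
\[
\bs v\prec G[\bs u]\quad\Longrightarrow\quad(\bs u,\bs z)\in\PP_{G[\bs u]}\ \text{ and \eqref{M} holds}.
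\]
By \eqref{bounds}, $\bs0\prec G[\bs u]$ for every $\bs u$, so a point common to all the sets $F(\bs v)$
has the required properties. As $\PP_{g^*}$ is compact, it suffices to show that these sets are closed
and have the finite intersection property.

\smallskip
\noindent{\bf Step 1:} The sets $F(\bs v)$ are closed.

Let $(\bs u_k,\bs z_k)\in F(\bs v)$ converge weakly to $(\bs u,\bs z)$. Suppose that
$\bs v\prec G[\bs u]$, and let $\sigma>0$. By \eqref{cc}, for large $k$ we have $\bs v\prec G[\bs u_k]$
and $G[\bs u_k]\le G[\bs u]+\sigma$. Thus $(\bs u_k,\bs z_k)$ belongs to the set of pairs in
$\PP_{G[\bs u]+\sigma}$ that satisfy \eqref{M} for this $\bs v$. That set is closed and convex, so it
contains $(\bs u,\bs z)$. Since $\sigma$ is arbitrary, $(\bs u,\bs z)\in F(\bs v)$.

\smallskip
\noindent{\bf Step 2:} Any sets $F(\bs v_1),\dots,F(\bs v_N)$ have a common point.

For $\lambda\in\Delta$, let $\bs u_\lambda=\sum_i\lambda_i\bs v_i$ and
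$\bs z_\lambda=\bs u_\lambda(0)$. By \eqref{trace}, the continuous map
$\lambda\mapsto(\bs u_\lambda,\bs z_\lambda)$ takes $\Delta$ into $\PP_{g^*}$. The preimages $F_i$ of
the sets $F(\bs v_i)$ are closed, and we check that Lemma~\ref{kkm} applies to them.

Fix $\lambda\in\Delta$. If $\bs v_i\not\prec G[\bs u_\lambda]$ for some $i$ with $\lambda_i>0$, then
$\lambda\in F_i$. Otherwise $\bs u_\lambda\in\K_{G[\bs u_\lambda]}$ by convexity, and
$(\bs u_\lambda,\bs z_\lambda)\in\PP_{G[\bs u_\lambda]}$ by \eqref{trace}. The convexity of $E$ and the
monotonicity of $\A$ give
\[
\sum_i\lambda_i\Big(E(\bs v_i;\bs u_\lambda,\bs z_\lambda)+\langle\A\bs v_i,\bs v_i-\bs u_\lambda\rangle\Big)
\ge E(\bs u_\lambda;\bs u_\lambda,\bs z_\lambda)
+\sum_i\lambda_i\langle\A\bs u_\lambda,\bs v_i-\bs u_\lambda\rangle=0.
\]
So the bracket is nonnegative for some $i$ with $\lambda_i>0$, and again $\lambda\in F_i$.
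\end{proof}

\section{Weak solutions of the quasi-variational inequality}

It remains to replace $\A\bs v$ by $\A\bs u$ in \eqref{M}. Since $\bs u$ need not belong to $\Y_p$, we
apply Minty's argument to an average of $\bs u$ in time.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\bs u,\bs z)$ be given by Proposition~\ref{minty}. We write $g=G[\bs u]$ and
$E(\bs v)=E(\bs v;\bs u,\bs z)$. We already know that $\bs u\in\K_g\subset L^\infty(0,T;\X_p)$.

\smallskip
\noindent{\bf Step 1:} Averaging in time.

Extend $\bs u$ and $g$ to $t<0$ by $\bs z$ and $g(0)$, so that $\bs u(t)\in\K_{g(t)}$ for a.e. $t<T$,
and set
\[
\bs u_n(t)=n\int_{-\infty}^te^{-n(t-s)}\bs u(s)\,ds=\int_0^\infty e^{-r}\bs u\big(t-\tfrac rn\big)\,dr,
\qquad n\ge1.
\]
By the first expression, $\bs u_n\in W^{1,\infty}(0,T;\X_p)\subset\Y_p$, $\bs u_n(0)=\bs z$ and
$\partial_t\bs u_n=n(\bs u-\bs u_n)$. Hence
\begin{equation}\label{sign}
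E(\bs u_n)=-n\int_{Q_T}|\bs u_n-\bs u|^2\le0.
\end{equation}
By the second expression and the continuity of translations, $\bs u_n\to\bs u$ in $\W$. If $\omega$ is
the modulus of continuity of the bounded and uniformly continuous function
$g:(-\infty,T]\to L^\infty(\Omega)$, the same expression gives
\begin{equation}\label{almost}
|L\bs u_n(t)|\le\int_0^\infty e^{-r}g\big(t-\tfrac rn\big)\,dr\le g(t)+\eps_n,
\qquad\eps_n=\int_0^\infty e^{-r}\omega\big(\tfrac rn\big)\,dr\longrightarrow0.
\end{equation}

\smallskip
\noindent{\bf Step 2:} Strictly admissible test functions.

Let $\bs v\in\Y_p\cap\K_{g-\sigma}$ with $\sigma>0$. Fix $\theta\in(0,1)$ and put
$\bs w_n=\theta\bs v+(1-\theta)\bs u_n$. By \eqref{almost}, $|L\bs w_n|\le g-\theta\sigma+\eps_n$, so
$\bs w_n\prec g$ for large $n$. From \eqref{M}, the convexity of $E$ and \eqref{sign},
\[
0\le E(\bs w_n)+\langle\A\bs w_n,\bs w_n-\bs u\rangle\le\theta E(\bs v)+\langle\A\bs w_n,\bs w_n-\bs u\rangle.
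\]
As $n\to\infty$, $\bs w_n\to\bs u+\theta(\bs v-\bs u)$ in $\W$. Passing to the limit and dividing by
$\theta$, we get
\[
E(\bs v)+\big\langle\A\big(\bs u+\theta(\bs v-\bs u)\big),\bs v-\bs u\big\rangle\ge0,
\]
and $\theta\to0$ yields
\begin{equation}\label{S}
E(\bs v)+\langle\A\bs u,\bs v-\bs u\rangle\ge0.
\end{equation}

\smallskip
\noindent{\bf Step 3:} Conclusion.

If $\bs v\in\Y_p\cap\K_g$ and $0<\rho<1$, then $|L(\rho\bs v)|\le g-(1-\rho)g_*$. So \eqref{S} holds
for $\rho\bs v$ and, letting $\rho\to1$, for $\bs v$. Dropping the nonpositive term
$-\frac12\|\bs z-\bs u_0\|^2$ from $E(\bs v)$ in \eqref{S}, we obtain the inequality in \eqref{iqv}.
\end{proof}

\section{Solution under the weaker compactness assumption}

We show that all weak solutions lie in one compact convex set, and we compose $G$ with the projection
onto it. A compactness result of this kind was proved, by a total variation estimate, in
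\cite[Theorem~2.1]{GKN1}. In this section $\|\cdot\|_2$ is the norm of $L^2(Q_T)^m$.

\begin{proof}[Proof of Theorem \ref{compact}]
Let $J_n\bs w(t)=n\int_0^te^{-n(t-s)}\bs w(s)\,ds$. Then $J_n$ maps $\K_{g^*}$ into
$\Y_p\cap\K_{g^*}$, $J_n\bs w(0)=\bs0$ and $\partial_tJ_n\bs w=n(\bs w-J_n\bs w)$.

\smallskip
\noindent{\bf Step 1:} An estimate independent of the threshold.

Let $\bs u$ solve \eqref{iqv} for any threshold operator satisfying \eqref{bounds}, and let
$\rho=g_*/g^*$. The function $\bs v=\rho J_n\bs u\in\Y_p\cap\K_{g_*}$ is admissible and, by
\eqref{parts},
\[
\int_0^T\langle\partial_t\bs v,\bs v-\bs u\rangle_p
=-\rho n\|J_n\bs u-\bs u\|_2^2-\tfrac12\rho(1-\rho)\|J_n\bs u(T)\|^2.
\]
Hence $\rho n\|J_n\bs u-\bs u\|_2^2\le\langle\A\bs u,\bs v-\bs u\rangle+\frac12\|\bs u_0\|^2$. Since
$\A$ is bounded on $\K_{g^*}$, there is a constant $C$, independent of $\bs u$ and of the threshold
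operator, such that $\bs u$ belongs to
\[
\M=\big\{\bs w\in\K_{g^*}:\|J_n\bs w-\bs w\|_2\le Cn^{-1/2}\text{ for all }n\ge1\big\}.
\]

\smallskip
\noindent{\bf Step 2:} The set $\M$ is compact in $L^2(Q_T)^m$.

This set contains $\bs0$ and is convex, closed and bounded in $\W$. So any sequence in $\M$ has a
subsequence $\bs w_k\rightharpoonup\bs w\in\M$. For fixed $n$ and $t$, the sequence $J_n\bs w_k(t)$
converges to $J_n\bs w(t)$ weakly in $\X_p$, hence strongly in $\HH$. By dominated convergence,
$\|J_n\bs w_k-J_n\bs w\|_2\to0$. Therefore $\varlimsup_k\|\bs w_k-\bs w\|_2\le2Cn^{-1/2}$ for every
$n$, and $\bs w_k\to\bs w$ in $L^2(Q_T)^m$.

\smallskip
\noindent{\bf Step 3:} Conclusion.

Let $R$ be the nearest point projection of $L^2(Q_T)^m$ onto $\M$. Let $\bs v_k\in\K_{g^*}$ converge
weakly to $\bs v$ in $\V_p$. Being bounded in $\W$, this sequence also converges weakly in
$L^2(Q_T)^m$. Then
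\[
\|R\bs v_k-R\bs v\|_2^2\le\int_{Q_T}(\bs v_k-\bs v)\cdot(R\bs v_k-R\bs v)\longrightarrow0,
\]
because the second factor stays in a compact set. As $\M$ is bounded in $L^\infty(0,T;\HH)$, we also
have $R\bs v_k\to R\bs v$ in $\HHH$. So $G[R\bs v_k]\to G[R\bs v]$ in $L^1(Q_T)$ and, by the
compactness hypothesis, in $\C([0,T];L^\infty(\Omega))$.

Thus $G\circ R$ satisfies Assumption~\ref{threshold}, and Theorem~\ref{main} gives a solution $\bs u$
for this threshold. By Step~1, $\bs u\in\M$. Hence $G[R\bs u]=G[\bs u]$, and $\bs u$ solves
\eqref{iqv}.
\end{proof}

\end{document}
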